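\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}
\usepackage[margin=2.5cm]{geometry}

\title{Periods for products of twisted $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ei}{{\text{\boldmath $E$}}}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
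\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}\noindent
The non-critical $L$-values of a Hecke eigenform can be obtained by summing its twisted critical values over the rational numbers, and they are known to be periods. We prove that the corresponding sums of arbitrary products of twisted critical values are quotients of periods, for every subgroup of finite index in the modular group. The same holds for all moments of the critical values to the right of the center when the twist runs over the real numbers. It also holds, at integer parameters, for Eisenstein series formed with modular symbols and, under parity and range conditions, for holomorphic and non-holomorphic double Eisenstein series.
\end{abstract}

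\section{Introduction}
In 1973, Manin \cite{Ma1} determined the algebraic nature of the critical values of a Hecke eigenform $f$ of weight $k$ for $\SL(2,\Z)$. His results imply that the twisted values
\begin{equation}\label{mellin}
L^*(f,t;x):=\int_0^\infty f(x+iy)\,y^{t-1}\,dy \qquad (x\in\Q,\ \ t=1,\dots,k-1)
\end{equation}
are all algebraic linear combinations of two numbers $\omega_\pm(f)$. The values of $L(f,s)=\sum a_f(n)n^{-s}$ outside the critical strip appear when \eqref{mellin} is summed over $x$. For $t>(k+1)/2$ and $s>2$, evaluating the Ramanujan sums gives
\begin{equation}\label{one}
\sum_{p/q\in\Q/\Z}\frac{L^*(f,t;p/q)}{q^{s}}
=\frac{\G(t)}{(2\pi)^t}\,\frac{L(f,t)\,L(f,t+s-1)}{\zeta(s)\,\zeta(2t+s-k)},
\end{equation}
where fractions are always in lowest terms with $q>0$. Every $L(f,m)$ with $m\in\Z_{\gqs k}$ occurs on the right for some critical $t$ and even $s$. By work of Beilinson \cite{Be} and Deninger and Scholl \cite{DS}, these numbers lie in $\mathscr P[1/\pi]$, where $\mathscr P$ is the ring of periods of Kontsevich and Zagier; see \cite[\S 3.4]{KZ}.

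Diamantis and O'Sullivan \cite{DO} found a kernel for \eqref{one}, the double Eisenstein series, and proposed its Fourier coefficients as a means of understanding non-critical values. They defined it for general Fuchsian groups with cusps and gave an analog for Maass forms. They also raised the possibility of learning something about twists by irrational $x$. The argument of Beilinson, Deninger and Scholl does not cover these situations, because it relies on the arithmetic of Eisenstein series for congruence subgroups.

We show that a period property nevertheless holds in all of them, and for any number of factors. Let $f_1,\dots,f_r$ be cusp forms with algebraic Fourier coefficients for any subgroup of finite index, and let $t_1,\dots,t_r$ be critical. Theorem \ref{main} states that the sums
\begin{equation}\label{many}
\sum_{p/q}\frac{L^*(f_1,t_1;p/q)\cdots L^*(f_r,t_r;p/q)}{q^{s}},
\end{equation}
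in which any of the factors may be conjugated, are quotients of periods at all even $s$ in a natural half plane of convergence. Theorem \ref{moments} gives the same conclusion for the integrals of these products over real $x$. For Ramanujan's function it shows, for example, that
\begin{equation}\label{tau}
\sum_{m,n\gqs1}\frac{\tau(m)\,\tau(n)\,\tau(m+n)}{m^a\,n^b\,(m+n)^c}
\qquad (a,b,c\in\{7,8,9,10,11\})
\end{equation}
is a quotient of periods. No Euler product is known for \eqref{tau}, or for \eqref{many} in general, and Hecke operators play no part in our proofs.

The series \eqref{many} come from the Eisenstein series formed with modular symbols that Goldfeld \cite{Go} introduced and Chinta, Horozov and O'Sullivan \cite{CHO} generalized. Their poles govern the distribution of modular symbols and of additive twists \cite{PR,No1,MR}. Their special values have been understood mainly when there are few factors. Brown \cite{Br} expressed non-critical values through double integrals of Eisenstein series. Dorigoni, Kleinschmidt and Schlotterer \cite{DKS} related Poincar\'e series of depth two for $\SL(2,\Z)$ to iterated integrals, and second-order Eisenstein series are related to Eichler integrals in \cite{Di,AMR}. See also \cite{MO} for shifted convolution values and \cite{Fo} for the coefficients of classical Poincar\'e series.

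Our method is to regard the numerator of \eqref{many}, multiplied by a power of $q$, as a matrix coefficient of a representation of $\SL(2,\Z)$ that is in general neither unitary nor semisimple. In \S\ref{eis} we characterize the Eisenstein series of such a representation by linear conditions defined over a field of periods. The model for this is the characterization of weight two Eisenstein series by their residues and a reality condition on their periods, which Scholl used in \cite{Sc}. We also use the real analytic primitive of an Eisenstein series, in the form given in \cite{Br}, and a concrete version of Hain's de Rham theory of relative completion \cite{Ha}.

Our results have two limitations. We obtain quotients of periods, so in the known case \eqref{one} our conclusion is weaker than that of \cite{Be,DS}. Also, we do not prove the irrationality of any individual value.

\section{Statement of main results}

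\subsection{Preliminaries}\label{prel}
Write $G=\SL(2,\Z)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $B$ be the group generated by $T$. For $z=x+iy$ in the upper half plane $\HH$ and $\g\in G$ put
$$
\g=\begin{pmatrix}a_\g&b_\g\\ c_\g&d_\g\end{pmatrix},\qquad j(\g,z):=c_\g z+d_\g,\qquad |\g|:=|c_\g|+|d_\g|.
$$
Throughout, $\G$ is a subgroup of finite index in $G$, not necessarily a congruence subgroup. We let $h$ be the least positive integer with $T^h\in\G$, and $\G_\infty$ the stabilizer of $\infty$. A cusp form $f=\sum_{n\gqs1}a_f(n)e^{2\pi inz/h}\in S_k(\G)$ is called {\em algebraic} if all $a_f(n)$ are in $\overline\Q$.

Let $\lambda(z)=16e^{\pi iz}-128e^{2\pi iz}+\cdots$ be Legendre's modular function. It is the universal covering $\HH\to\C-\{0,1\}$, and $\lambda(i)=1/2$. We call $z\in\HH$ an {\em algebraic point} if $\lambda(z)\in\overline\Q$; the number $z$ itself need not be algebraic. These points form a dense $G$-stable set. Put
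$$
\omega(z):=\Bigl(\sum_{n\in\Z}e^{\pi in^2z}\Bigr)^2,\qquad D:=\frac d{d\lambda}.
$$
Let $\cO$ be the ring of holomorphic functions on $\HH$ that are algebraic over $\Q(\lambda)$, and set
$$
\cA:=\cO\bigl[\omega,\ z\omega,\ D\omega,\ D(z\omega)\bigr].
$$
For $g_1,\dots,g_r\in\cA$ define iterated integrals by $[\ ]:=1$ and
$$
[g_1,\dots,g_r](z):=\int_i^z g_1\cdot[g_2,\dots,g_r]\,d\lambda .
$$
Up to powers of $\pi$, they include Manin's iterated integrals \cite{Ma2} of the forms $f(z)z^a\,dz$, where $f$ is algebraic of weight $k$ and $0\lqs a\lqs k-2$.

\begin{defin}
Let $\F\subset\C$ be the field generated by $\pi$ and the values at algebraic points of the functions
\begin{equation}\label{gens}
g_0\cdot[g_1,\dots,g_r]\qquad(r\gqs0,\ \ g_0,\dots,g_r\in\cA).
\end{equation}
\end{defin}

\begin{prop}\label{kz}
Every element of $\F$ is a quotient of two elements of $\mathscr P$.
\end{prop}

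\subsection{Products of twisted $L$-values}
Fix integers $0\lqs r'\lqs r$. For $1\lqs l\lqs r$, let $f_l\in S_{k_l}(\G)$ be algebraic and let $t_l$ be an integer with $1\lqs t_l\lqs k_l-1$. Set
\begin{equation}\label{Lam}
\Lambda(x):=\prod_{l\lqs r'}L^*(f_l,t_l;x)\ \prod_{l>r'}\overline{L^*(f_l,t_l;x)}.
\end{equation}

\begin{theorem}\label{main}
Let $\mathfrak C$ be a $\G$-stable subset of $\Q\cup\{\infty\}$, for example the whole set. Let $s$ be an even integer with
$$
s>2+\sum_{l=1}^r\max(0,k_l-2t_l).
$$
Then the series
$$
Z(s):=\sum_{p/q\,\in\,(\mathfrak C\cap\Q)/h\Z}\frac{\Lambda(p/q)}{q^s}
$$
converges absolutely and its sum is in $\F$.
\end{theorem}

When all the weights are $2$, this concerns the generating series of arbitrary moments of modular symbols, at every even $s\gqs4$.

\subsection{Irrational twists}
For $t>k/2$ the integral \eqref{mellin} defines a continuous function of $x\in\R$. The distribution of this function, for $t=k-1$, governs the limit law for periods of cusp forms found by Nordentoft \cite{No2}. The next result covers all joint moments of such functions.

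\begin{theorem}\label{moments}
If $t_l>k_l/2$ for every $l$, then $\displaystyle\int_0^h\Lambda(x)\,dx\in\F$.
\end{theorem}

Since $\sum_{n\lqs N}|a_f(n)|^2\ll N^k$, the expansion
$$
L^*(f,t;x)=\G(t)\Bigl(\frac h{2\pi}\Bigr)^t\sum_{n\gqs1}\frac{a_f(n)e^{2\pi inx/h}}{n^t}
$$
converges absolutely for $t>(k+1)/2$. Integrating term by term gives the following, which contains \eqref{tau}.

\begin{cor}
If $(k_l+1)/2<t_l\lqs k_l-1$ for every $l$, then
$$
\sum_{\substack{n_1,\dots,n_r\gqs1\\ n_1+\dots+n_{r'}=n_{r'+1}+\dots+n_r}}\ \
\prod_{l\lqs r'}\frac{a_{f_l}(n_l)}{n_l^{t_l}}\ \prod_{l>r'}\frac{\overline{a_{f_l}(n_l)}}{n_l^{t_l}}\ \in\ \F .
$$
\end{cor}

\subsection{Eisenstein series formed with modular symbols}
For the rest of this section assume that $-I\in\G$. Given algebraic $f_1,\dots,f_r\in S_2(\G)$, the noncommutative modular symbol of $\g$ is $J(\g\infty)$, where
\begin{equation}\label{nc}
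J(z):=\int_z^{i\infty}f_1(z_1)\int_{z_1}^{i\infty}f_2(z_2)\cdots\int_{z_{r-1}}^{i\infty}f_r(z_r)\,dz_r\cdots dz_1 .
\end{equation}

\begin{theorem}\label{gold}
Let $C(\g)$ be any finite product of such symbols and their complex conjugates. For every integer $s\gqs2$ and every algebraic point $z$,
$$
\sum_{\g\in\G_\infty\backslash\G}C(\g)\,\Im(\g z)^s\ \in\ \F .
$$
\end{theorem}

\subsection{Double Eisenstein series}
Apart from a power of $h$ that comes from scaling the cusp, the double Eisenstein series of \cite{DO} are
\begin{align*}
\ei_{k_1,k_2}(z,w)&:=\sum_{\substack{\g,\delta\in\langle T^h\rangle\backslash\G\\ c_{\g\delta^{-1}}>0}}
\frac{(c_{\g\delta^{-1}})^{w-1}}{j(\g,z)^{k_1}\,j(\delta,z)^{k_2}},\\
\cE(z,w;s,s')&:=\sum_{\substack{\g,\delta\in\G_\infty\backslash\G\\ c_{\g\delta^{-1}}\neq0}}
\frac{\Im(\g z)^s\,\Im(\delta z)^{s'}}{|c_{\g\delta^{-1}}|^{w}} .
\end{align*}
The first is a cusp form of weight $k_1+k_2$. For integers $w\lqs0$ it plays the role of a Rankin-Cohen bracket of the negative index $w-1$.

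\begin{theorem}\label{double}
\begin{enumerate}
\item Let $k_1,k_2\gqs3$ and $w\lqs0$ be integers with $k_1\equiv k_2\equiv w+1 \bmod 2$. Then all the Fourier coefficients of $\ei_{k_1,k_2}(z,w)$ are in $\F$.
\item Let $s,s'\gqs2$ be integers with $|s-s'|\gqs2$, and let $w\gqs0$ be even. Then $\cE(z,w;s,s')\in\F$ at every algebraic point $z$.
\end{enumerate}
\end{theorem}

For $\G=G$ the completed series is
$$
\cE^*(z;s,s'):=4\pi^{-s-s'}\G(s)\G(s')\zeta(3s+s')\zeta(s+3s')\,\cE(z,s+s';s,s')+2\theta(s)\theta(s')E(z,s+s'),
$$
where $\theta(s)=\pi^{-s}\G(s)\zeta(2s)$ and $E(z,s)$ is the usual non-holomorphic Eisenstein series. By \cite[\S 2.4]{DO}, its inner product with an even Maass Hecke eigenform $u$ is
$$
L^*(u,s+s'-1/2)\,L^*(u,s'-s+1/2).
$$
Combining Theorem \ref{double} with the case $C=1$ of Theorem \ref{gold} gives a periods theorem for this kernel.

\begin{cor}
If $s,s'\gqs2$ are distinct integers of the same parity, then $\cE^*(z;s,s')\in\F$ at every algebraic point $z$.
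\end{cor}

\section{Background results on iterated integrals}\label{back}

\subsection{Rings of period functions}
We use the following classical facts. The function $\omega$ has no zeros in $\HH$, it is a modular form of weight one for the principal congruence subgroup $\G(4)$, and
\begin{equation}\label{dl}
d\lambda=\pi i\,\lambda(1-\lambda)\,\omega^2\,dz .
\end{equation}
Up to algebraic constants, $\pi\omega$ and $\pi z\omega$ are integrals of $du/\sqrt{u(u-1)(u-\lambda)}$ over closed cycles. They satisfy Legendre's differential equation, so $D\cA\subset\cA$. Since $G$ preserves $\Q(\lambda)$, it follows from \eqref{dl} that
\begin{equation}\label{eps}
\omega(\g z)=\varepsilon_\g(z)\,j(\g,z)\,\omega(z)\qquad(\g\in G),
\end{equation}
where $\varepsilon_\g$ is a unit of $\cO$ that depends only on the coset $\G(4)\g$.

Each element of $\cO$ has a finite $G$-orbit. Conversely, a modular function for $\G$ with no poles in $\HH$ is a $\C$-linear combination of elements of $\cO$, because the finite coverings of $\C-\{0,1\}$ are defined over $\overline\Q$. If its Fourier coefficients are algebraic then it belongs to $\cO$, since its polynomial relation with $\lambda$ can then be taken over $\overline\Q$.

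\begin{proof}[Proof of Proposition \ref{kz}]
Join $i$ to an algebraic point by a path whose image under $\lambda$ is a polygon with algebraic vertices. Along this path the elements of $\cO$ are bounded semialgebraic functions, defined over $\overline\Q\cap\R$. Subdivide the path finely. On each piece, the cycles defining $\pi\omega$, $\pi z\omega$ and their derivatives may be taken to lie over fixed closed polygons with algebraic vertices that avoid $0$, $1$ and $\lambda$. Hence a value of \eqref{gens} is a $\overline\Q[1/\pi]$-linear combination of integrals of bounded semialgebraic functions over bounded semialgebraic sets. Such integrals are in $\mathscr P$ by \cite[\S 1.1]{KZ}, as is $\pi$.
\end{proof}

Let $\cR$ be the $\F$-span of the functions \eqref{gens}, and put $F^\iota(z):=\overline{F(-\overline z)}$.

\begin{lemma}\label{ring}
The field $\F$ is stable under complex conjugation. The space $\cR$ is an $\F$-algebra. It is stable under $D$, under $F\mapsto\int_i^zF\,d\lambda$, under $F\mapsto F^\iota$, and under $F\mapsto F\circ\g$ for $\g\in G$.
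\end{lemma}
\begin{proof}
We have $\lambda^\iota=\lambda$, $\omega^\iota=\omega$ and $z^\iota=-z$. So $\iota$ permutes the functions \eqref{gens}, which shows that $\overline\F=\F$ and $\cR^\iota=\cR$. The shuffle formula gives closure under products. Closure under $D$ and under integration is clear.

The function $D(\lambda\circ\g)$ is a unit of $\cO$. Together with \eqref{eps}, this shows that $\cA$ is $G$-stable. For $F\in\cR$ we have
$$
\int_i^{\g z}F\,d\lambda=\int_i^{\g i}F\,d\lambda+\int_i^z(F\circ\g)\,D(\lambda\circ\g)\,d\lambda,
$$
and the first term on the right is in $\F$. Induction on $r$ in \eqref{gens} now shows that $\cR$ is $G$-stable.
\end{proof}

Let $\cS$ be the ring spanned by the products $F_1\overline{F_2}$ with $F_1,F_2\in\cR$. For $a,b\in\Z$ put
$$
\cR_a:=\omega^a\cR,\qquad \cS_{a,b}:=\omega^a\,\overline\omega^{\,b}\cS .
$$
All these functions take values in $\F$ at algebraic points. Note that $\cR_a\subset\cR_{a-1}$ and $z\in\cR_{-1}$, and that an algebraic cusp form of weight $k$ is in $\cR_k$. From \eqref{dl} we get
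\begin{equation}\label{prim}
f\in\cR_k,\quad 0\lqs a\lqs k-2\qquad\Longrightarrow\qquad\int_i^zf(\tau)\,\tau^a\,d\tau\in\cR .
\end{equation}

\subsection{Expansions at the cusp}

\begin{lemma}\label{exp}
For large $y$, each $F\in\cR$ has a convergent expansion
\begin{equation}\label{qexp}
F(z)=\sum_{\nu\gqs\nu_0}p_\nu(z)\,e^{2\pi i\nu z},
\end{equation}
where the $\nu$ are rational with bounded denominator and the $p_\nu\in\F[z]$ have bounded degree.
\end{lemma}
\begin{proof}
Let $\xi=\log(\lambda/16)=\pi iz+O(e^{-\pi y})$. The number $-\log2$ is the value of $[1/\lambda]$ at a point where $\lambda=1/4$, so $\xi=[1/\lambda]-5\log 2\in\cR$. For some $M$ and $N$ we have, when $y$ is large,
$$
F=\sum_{b=0}^M\xi^bF_b(v),\qquad v:=e^{\xi/N}\in\cO,
$$
where the $F_b$ are meromorphic at $v=0$. Indeed this is true for the generators of $\cA$, and it is preserved by multiplication and integration.

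The translation $z\mapsto z+2N$ fixes $v$ and adds $2\pi iN$ to $\xi$. Taking the $M$-th difference of $F$ shows that $F_M\in\cR$, and by descending induction every $F_b$ is in $\cR$. Let $z_0$ be an algebraic point with large imaginary part. The Laurent coefficients of $F_b$ are the numbers
$$
\frac1{2\pi iN}\int_{z_0}^{z_0+2N}F_b\,v^{-n}\,\frac{d\lambda}\lambda,
$$
which lie in $\F$ by Lemma \ref{ring}. Finally, $\xi-\pi iz$ and $ve^{-\pi iz/N}$ are power series in $e^{\pi iz}$ with rational coefficients. Substituting them gives \eqref{qexp}.
\end{proof}

Put $\mathrm{ct}(F):=p_0(0)\in\F$. If $F$ has a finite limit along one vertical line, then $p_\nu=0$ for $\nu<0$, the polynomial $p_0$ is constant, and the limit is $\mathrm{ct}(F)$.

Say that a function of $y$ has an {\em $\F$-expansion} if, as $y\to\infty$, it equals a finite sum
$$
\sum_{\nu\gqs0}Q_\nu(y)e^{2\pi\nu y}+o(1)\qquad\text{with }Q_\nu\in\F[y].
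$$
The polynomials in such a formula are unique, even among complex polynomials. For $F\in\cS[z,\overline z]$ and $x_0,x_1\in\Q$, Lemma \ref{exp} shows that
\begin{equation}\label{asy}
F(x_0+iy)\quad\text{and}\quad\int_{x_0}^{x_1}F(x+iy)\,dx\quad\text{have $\F$-expansions},
\end{equation}
because $\int_{x_0}^{x_1}x^ae^{2\pi i\nu x}\,dx\in\overline\Q(\pi)$ for rational $\nu$.

\begin{lemma}\label{area}
Let $\mathfrak F=\{z\in\HH:|x|\lqs1/2,\ |z|\gqs1\}$. If $F\in\cS_{2,2}$ is integrable over $\mathfrak F$ with respect to $dx\,dy$, then $\int_{\mathfrak F}F\,dx\,dy\in\F$.
\end{lemma}
\begin{proof}
By \eqref{prim} we have $F\,dx\wedge dy=d\eta$, where $\eta$ is a finite sum of forms $F_1\,d\overline{F_2}$ with $F_1,F_2\in\cR$. On each of the three sides of $\mathfrak F$ we have $-\overline z=\g z$ for a fixed $\g\in G$, and so $\overline{F_2}=F_2^\iota\circ\g$ there. Hence the restriction of $\eta$ to each side has a primitive in $\cR$.

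Apply Stokes' theorem to the part of $\mathfrak F$ below height $y$. The two lower corners are algebraic points and contribute an element of $\F$. By \eqref{asy}, the contributions of the upper corners and of the horizontal side have $\F$-expansions. The limit of the total as $y\to\infty$ is therefore in $\F$.
\end{proof}

\subsection{Admissible representations}
Let $P_d$ be the space of homogeneous polynomials of degree $d$ in $X$ and $Y$, over $\F$ or $\C$ according to the context. The group acts by $\g X=a_\g X+c_\g Y$ and $\g Y=b_\g X+d_\g Y$. Each $P_d$ is irreducible under every subgroup of finite index.

\begin{defin}
A finite dimensional representation $V$ of $G$ over $\F$ is {\em admissible} if some subgroup of finite index preserves a filtration of $V$ whose successive quotients are of the form $P_d$. Let $\cD$ be the set of matrix coefficients $\phi:G\to\F$ of admissible representations.
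\end{defin}

Admissibility is preserved by subquotients, extensions, duals, tensor products and complex conjugation. So $\cD$ is an $\F$-algebra that is stable under left and right translation, inversion of the variable and complex conjugation. It contains the entries of $\g$ and the characteristic function $1_\G$ of any subgroup of finite index. Write
$$
(\Psi|_{a,b}\g)(z):=j(\g,z)^{-a}\,j(\g,\overline z)^{-b}\,\Psi(\g z).
$$

\begin{lemma}\label{finite}
For $\Psi\in\cS_{a,b}$ there are finitely many $\phi_\nu\in\cD$ and $\Psi_\nu\in\cS_{a,b}$ such that
$$
\Psi|_{a,b}\g=\sum_\nu\phi_\nu(\g)\Psi_\nu\qquad\text{for all }\g\in G.
$$
If $\Psi\in\cR_a$ and $b=0$, we may take $\Psi_\nu\in\cR_a$.
\end{lemma}
\begin{proof}
Let $\cR'$ be the sum of the admissible subrepresentations of $\cR$. It is a subalgebra containing $\cO$. The pairs $(z\omega,\omega)$ and $(D(z\omega),D\omega)$ each span a copy of $P_1$ under $\G(4)$. The finitely many $G$-translates of these two planes span an admissible representation, so $\cA\subset\cR'$.

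Let $F\in\cR'$. Since $d\lambda$ has a finite orbit, $F\,d\lambda$ lies in an admissible subrepresentation $U$ of $\cR\,d\lambda$. The primitives in $\cR$ of the elements of $U$ form an extension of $U$ by the constants $\F$, and this is again admissible. Thus $\cR'$ is closed under integration, and $\cR'=\cR$. This proves the lemma for $\Psi\in\cR$. The general case follows on taking conjugates and products and using \eqref{eps}.
\end{proof}

\begin{cor}\label{cusp}
Suppose that $F\in\cR$ has a finite limit $F(x)$, along a vertical line, at every $x\in\Q\cup\{\infty\}$. Then $\g\mapsto F(\g\infty)$ belongs to $\cD$.
\end{cor}
\begin{proof}
Writing $F\circ\g=\sum\phi_\nu(\g)F_\nu$, we have $F(\g\infty)=\mathrm{ct}(F\circ\g)=\sum\phi_\nu(\g)\,\mathrm{ct}(F_\nu)$.
\end{proof}

In the other direction, iterated integrals trivialize every admissible representation; compare \cite{Ha}. We write $\C\cR$ and $\C\cS$ for the complex spans of $\cR$ and $\cS$.

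\begin{lemma}\label{frame}
Let $\G\subset\G(4)$, and let $\rho$ be a complex matrix representation of $\G$ with composition factors of the form $P_d$. There is an invertible matrix function $\Phi$ on $\HH$ such that $\Phi$ and $\Phi^{-1}$ have entries in $\C\cR$ and
$$
\Phi(\g z)=\rho(\g)\Phi(z)\qquad(\g\in\G).
$$
\end{lemma}
\begin{proof}
For $P_1$ take $\left(\begin{smallmatrix}z\omega&D(z\omega)\\ \omega&D\omega\end{smallmatrix}\right)$, which has determinant $-1/(\pi i\lambda(1-\lambda))$. For $P_d$ take its $d$-th symmetric power. By induction we may now suppose that $\rho=\left(\begin{smallmatrix}\rho_1&\beta\\0&\rho_2\end{smallmatrix}\right)$ and that $\Phi_1$, $\Phi_2$ have been found for $\rho_1$, $\rho_2$.

Let $W$ be the space of matrices of the size of $\beta$, with the action $\g\cdot A=\rho_1(\g)A\rho_2(\g)^{-1}$. Then $\g\mapsto\beta(\g)\rho_2(\g)^{-1}$ is a cocycle with values in $W$. The lemma holds for $W$, with $\Phi_W:A\mapsto\Phi_1A\Phi_2^{-1}$. By Lemmas \ref{ring} and \ref{exp}, $\Phi_W^{\pm1}$ has moderate growth in the local parameter at every cusp. Therefore $d+\Phi_W^{-1}d\Phi_W$ is an algebraic connection with regular singularities on the trivial bundle over the affine curve $\G\backslash\HH$.

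For such a connection, algebraic de Rham cohomology equals the cohomology of the associated local system \cite[II, Th\'eor\`eme 6.2]{De}. So every class in $H^1(\G,W)$ is represented by a form $\Phi_W(A)\,d\lambda$, where the entries of $A$ are modular functions without poles in $\HH$. Choosing the constant of integration suitably, we obtain a primitive $H$ with entries in $\C\cR$ and
$$
H(\g z)=\g\cdot H(z)+\beta(\g)\rho_2(\g)^{-1}.
$$
Then $\Phi=\left(\begin{smallmatrix}\Phi_1&H\Phi_2\\0&\Phi_2\end{smallmatrix}\right)$ has the required properties.
\end{proof}

\section{Eisenstein series for admissible representations}\label{eis}

The results of \S2 will all be deduced from the next theorem. For a function $\phi$ on $B\backslash G$ and integers $a,b\gqs0$, put
$$
E^\phi_{a,b}(z):=\frac12\sum_{\g\in B\backslash G}\frac{\phi(\g)}{j(\g,z)^a\,j(\g,\overline z)^b}.
$$

\begin{theorem}\label{core}
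Let $\phi\in\cD$ be left $B$-invariant, with $\phi(\g)\ll|\g|^\mu$ for some $\mu\gqs0$. Let $\kappa>\mu+2$ be an integer. Then
\begin{enumerate}
\item $E^\phi_{\kappa,0}\in\cR_\kappa$;
\item $y^{\kappa-1}E^\phi_{a,b}\in\cS[z,\overline z]$ for all $a,b\gqs0$ with $a+b=\kappa$.
\end{enumerate}
In particular, these series take values in $\F$ at algebraic points.
\end{theorem}

Throughout this section $n=\kappa-2$ and $\ell_z=zX+Y$. For $\g\in G$ we have
\begin{equation}\label{ell}
\g\ell_z=j(\g,z)\,\ell_{\g z},\qquad \g X=j(\g,z)^{-1}X+c_\g\,\ell_{\g z}.
\end{equation}
A function $W$ on $\HH$ with values in a representation is {\em equivariant} if $W(\g z)=\g W(z)$.

\subsection{A uniqueness result}
We need the injectivity of the Eichler-Shimura map \cite[Theorem 8.4]{Sh} in the following form. If $k\gqs2$ and $f,g\in S_k(\G)$, and if
\begin{equation}\label{es}
f(z)\,\ell_z^{k-2}\,dz+\overline{g(z)}\,\ell_{\overline z}^{k-2}\,d\overline z
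\end{equation}
has a $\G$-equivariant primitive, then $f=g=0$. We reduce to this case by passing to a lowest coefficient, a device that goes back to Kuga and Shimura \cite{KS}.

\begin{prop}\label{unique}
Let $V$ be admissible, with all its quotients $P_d$ satisfying $d<n$. Let $W:\HH\to V\otimes P_n\otimes\C$ be smooth and $G$-equivariant, and suppose that
$$
dW=F^+(z)\otimes\ell_z^n\,dz+F^-(z)\otimes\ell_{\overline z}^n\,d\overline z,
$$
where $F^+$ is holomorphic and $F^-$ is antiholomorphic. If $F^+$ and $F^-$ decay exponentially in vertical strips as $y\to\infty$, then $W=0$.
\end{prop}
\begin{proof}
Equivariance and \eqref{ell} give $F^+|_{\kappa,0}\g=\g F^+$ and $F^-|_{0,\kappa}\g=\g F^-$. So these functions decay exponentially for every $\g\in G$.

Suppose that $W\neq0$, and let $\G\subset\G(4)$ preserve a filtration of $V$ as in the definition. Take the smallest step $V'$ of the filtration such that $W$ has values in $V'\otimes P_n\otimes\C$, and project to the top quotient $P_d$ of $V'$. We keep the same letters for the projected functions. Now $W$ is nonzero and $\G$-equivariant, with values in $P_d\otimes P_n$. The decay at every cusp is preserved.

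Since $d\neq n$, there is no nonzero $\G$-invariant vector in $P_d\otimes P_n$. Hence $W$ is not constant, and $F^+$, $F^-$ are not both zero. Write
$$
F^+=\sum_{m=0}^dF^+_m\,X^{d-m}\ell_z^m,\qquad F^-=\sum_{m=0}^dF^-_m\,X^{d-m}\ell_{\overline z}^m,
$$
and fix the least $m$ for which $(F^+_m,F^-_m)\neq(0,0)$. Put $k=\kappa-d+2m>2$. For $\g\in G$, let $\g^{-1}$ act on $P_d$ in the usual way. By \eqref{ell}, the coefficient of $X^{d-m}\ell_z^m$ in $\g^{-1}(F^+|_{\kappa,0}\g)$ is $F^+_m|_{k,0}\g$. This shows both that $F_m^+$ has weight $k$ for $\G$ and that it decays at every cusp. So $F^+_m\in S_k(\G)$, and similarly $\overline{F^-_m}\in S_k(\G)$.

Let $e=d-m$. The transvectant $P_d\otimes P_n\to P_{k-2}$ is the operator
$$
(\partial_X\otimes\partial_Y-\partial_Y\otimes\partial_X)^e
$$
followed by multiplication. It commutes with $\SL(2,\C)$, so we may compute it using the basis $(X,\ell_z)$ in place of $(X,Y)$. It sends $X^{d-m'}\ell_z^{m'}\otimes\ell_z^n$ to zero if $m'>m$, and to
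$$
\frac{e!\,n!}{(n-e)!}\,\ell_z^{k-2}
$$
if $m'=m$. The same is true with $\overline z$ in place of $z$. A multiple of the image of $W$ is therefore a $\G$-equivariant primitive of \eqref{es}, with $f=F^+_m$ and $\overline g=F^-_m$. Hence $F^+_m=F^-_m=0$, a contradiction.
\end{proof}

\subsection{Descent to the field $\F$}

\begin{proof}[Proof of Theorem \ref{core}]
We first construct the representation. The right translates of $\phi$ span an admissible representation $U$ over $\F$. Every element of $U$ is left $B$-invariant and $O(|\g|^\mu)$. Let $V$ be the dual of $U$, and let $v_\g\in V$ be evaluation at $\g$. Then $v_\g$ depends only on $B\g$, and
$$
\delta v_\g=v_{\g\delta^{-1}},\qquad \|v_\g\|\ll|\g|^\mu .
$$
Finitely many of the $v_\g$ span $V$, so the operator norm of $\delta$ on $V$ is $O(\|\delta\|^\mu)$. Apply this to the powers of a hyperbolic element and compare eigenvalues. We find that every quotient $P_d$ of the filtration of $V$ has $d\lqs\mu<n$. In what follows, coordinates on $V$ and $V\otimes P_n$ are taken with respect to bases over $\F$.

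For $z\in\C-\R$ put
$$
E(z):=\frac12\sum_{\g\in B\backslash G}j(\g,z)^{-\kappa}\,v_\g .
$$
This converges absolutely and locally uniformly because $\kappa>\mu+2$, and it satisfies $E(\delta z)=j(\delta,z)^\kappa\,\delta E(z)$. By dominated convergence,
\begin{equation}\label{const}
E(z)\longrightarrow v:=\tfrac12\bigl(v_I+(-1)^\kappa v_{-I}\bigr)\in V
\end{equation}
as $|y|\to\infty$ in a vertical strip.

Choose $\G\subset\G(4)$ preserving the filtration of $V$, and take $\Phi$ from Lemma \ref{frame}. The entries of $\omega^{-\kappa}\Phi^{-1}E$ are holomorphic on $\HH$ and $\G$-invariant. By \eqref{eps}, \eqref{const} and Lemma \ref{exp} they grow at most exponentially at each cusp. So they are modular functions, and they lie in $\C\cR$. It follows that the coordinates of $E(z)$ on $\HH$ are in $\omega^\kappa\C\cR$. The same argument for $\overline\phi$ shows that the coordinates of $E(\overline z)$ are in $\overline\omega^{\,\kappa}\C\overline\cR$.

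Next we join the two half planes. Put
$$
K(z):=\int_{\overline z}^z\ell_\tau^n\,d\tau=\frac{2iy}{n+1}\sum_{a+b=n}\ell_z^a\,\ell_{\overline z}^b,
\qquad
M(z):=\frac12\sum_{\g\in B\backslash G}v_\g\otimes\g^{-1}K(\g z).
$$
By \eqref{ell},
\begin{equation}\label{term}
\g^{-1}K(\g z)=\frac{2iy}{n+1}\sum_{a+b=n}\frac{\ell_z^a\,\ell_{\overline z}^b}{j(\g,z)^{a+1}\,j(\g,\overline z)^{b+1}} .
\end{equation}
Hence $M$ is well defined, converges locally uniformly with its derivatives, and is $G$-equivariant. Differentiating term by term gives
\begin{equation}\label{dM}
dM=E(z)\otimes\ell_z^n\,dz-E(\overline z)\otimes\ell_{\overline z}^n\,d\overline z .
\end{equation}
By \eqref{prim}, the coordinates of $M$ are in $\C\cR+\C\overline\cR\subset\C\cS$.

It remains to replace $\C$ by $\F$. Fix an $\F$-linear map $\Pi:\C\to\F$ with $\Pi(1)=1$. For a finite sum $F=\sum c_\nu F_\nu$ with $c_\nu\in\C$ and $F_\nu\in\cS$, define $\Pi F:=\sum\Pi(c_\nu)F_\nu$. Then
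\begin{equation}\label{Pi}
(\Pi F)(z)=\Pi\bigl(F(z)\bigr)\qquad\text{at every algebraic point }z.
\end{equation}
Since these points are dense, $\Pi F$ does not depend on the chosen expression for $F$. The operator $\Pi$ commutes with $\partial_z$, $\partial_{\overline z}$ and composition with elements of $G$, because these preserve $\cS$. On $\C\cR$ it acts on each coefficient of the expansion \eqref{qexp} separately, and likewise on $\C\overline\cR$.

Apply $\Pi$ to each coordinate. The group acts on $V\otimes P_n$ by matrices over $\F$, so $W:=M-\Pi M$ is equivariant. At algebraic points we have $z,\overline z\in\F$. Therefore \eqref{dM} and \eqref{Pi} give
$$
dW=F^+\otimes\ell_z^n\,dz+F^-\otimes\ell_{\overline z}^n\,d\overline z,
$$
where
$$
F^+=E(z)-\Pi\bigl(E(z)\bigr),\qquad F^-=\Pi\bigl(E(\overline z)\bigr)-E(\overline z)
$$
and $\Pi$ is applied to $E(z)$ and $E(\overline z)$ as functions on $\HH$. By \eqref{const}, the only term with $\nu\lqs0$ in the expansion of $E(z)$ is the constant $v$, which $\Pi$ fixes. So $F^+$ decays exponentially, and so does $F^-$ for the same reason.

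Proposition \ref{unique} now gives $W=0$, and hence $F^+=0$. Thus the coordinates of $E$ are in $\cR_\kappa$ and those of $M$ are in $\cS$. Pairing $E$ with $\phi\in U$ proves (i), and this implies (ii) when $ab=0$. Pairing $M$ with $\phi$ and using \eqref{term} shows that
$$
\frac{2iy}{n+1}\sum_{a+b=n}E^\phi_{a+1,b+1}(z)\,\ell_z^a\,\ell_{\overline z}^b\ \in\ \cS[X,Y].
$$
Substitute $X=(\ell_z-\ell_{\overline z})/(2iy)$ and $Y=(z\ell_{\overline z}-\overline z\ell_z)/(2iy)$. Comparing coefficients gives the remaining cases of (ii).
\end{proof}

\subsection{The constant term}

\begin{cor}\label{dir}
In Theorem \ref{core}, suppose also that $\phi$ is right $B$-invariant and that $\phi(-\g)=(-1)^\kappa\phi(\g)$. Then
$$
Z_\phi:=\sum_{\substack{\g\in B\backslash G/B\\ c_\g>0}}\frac{\phi(\g)}{c_\g^{\,\kappa}}\ \in\ \F .
$$
\end{cor}
\begin{proof}
Choosing representatives with $0\lqs d_\g<c_\g$ shows that the series converges absolutely. The residue theorem gives
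$$
\int_\R(x+iy)^{1-\kappa}(x-iy)^{-1}\,dx=2\pi i\,(2iy)^{1-\kappa}.
$$
Grouping the terms of $E^\phi_{\kappa-1,1}$ into double cosets, we obtain
$$
\int_0^1(2iy)^{\kappa-1}E^\phi_{\kappa-1,1}(x+iy)\,dx=\phi(I)\,(2iy)^{\kappa-1}+2\pi i\,Z_\phi .
$$
The left side has an $\F$-expansion by Theorem \ref{core}(ii) and \eqref{asy}. Hence $Z_\phi\in\F$.
\end{proof}

\section{Applying the result to Poincar\'e series}

\begin{prop}\label{poin}
Suppose that $-I\in\G$. Let $\Psi\in\cS_{\alpha,\beta}$ have period $h$. Assume that, for some $\mu\gqs\alpha+\beta$ and each fixed $z$, we have $\Psi(\g z)\ll_z|\g|^\mu$ for $\g\in\G$. Let $a\gqs\alpha$ and $b\gqs\beta$ be integers such that $a+b$ is even and $a+b>\mu+2$, and put
$$
P:=\sum_{\g\in\G_\infty\backslash\G}\Psi|_{a,b}\g .
$$
\begin{enumerate}
\item The function $P$ takes values in $\F$ at algebraic points.
\item If $b=\beta$, then $P\in\cS_{a,b}$.
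\item If $b=\beta=0$ and $\Psi\in\cR_\alpha$, then $P\in\cR_a$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\g\in G$ set
$$
\Psi^\g:=\sum_{m\bmod h}1_\G(T^m\g)\ \Psi|_{\alpha,\beta}(T^m\g).
$$
This depends only on $B\g$, and $\Psi^\g(z)\ll_z|\g|^{\mu-\alpha-\beta}$. By Lemma \ref{finite},
$$
\Psi^\g=\sum_{\nu=1}^N\phi_\nu(\g)\Psi_\nu
$$
with $\phi_\nu\in\cD$ and $\Psi_\nu\in\cS_{\alpha,\beta}$, or $\Psi_\nu\in\cR_\alpha$ in case (iii). We may assume that the $\Psi_\nu$ are linearly independent over $\F$.

The vectors $(\Psi_1(z),\dots,\Psi_N(z))$ at algebraic points then span $\F^N$, since otherwise a linear relation over $\F$ would hold on a dense set. So each $\phi_\nu(\g)$ is a fixed linear combination of the values of $\Psi^\g$ at finitely many points. In particular, $\phi_\nu$ is left $B$-invariant and $O(|\g|^{\mu-\alpha-\beta})$. Finally,
$$
P(z)=\frac12\sum_{\g\in B\backslash G}\frac{\Psi^\g(z)}{j(\g,z)^{a-\alpha}\,j(\g,\overline z)^{b-\beta}}
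=\sum_{\nu=1}^N\Psi_\nu(z)\,E^{\phi_\nu}_{a-\alpha,\,b-\beta}(z),
$$
and all three statements follow from Theorem \ref{core}.
\end{proof}

\section{Twisted periods}

\subsection{Rational twists}
Let $f\in S_k(\G)$. There are only finitely many forms $f|_{k,0}\g$ with $\g\in G$. So for some $\eta>0$ we have $y^{k/2}|f(z)|\ll e^{-\eta\,\Im(\g z)}$, uniformly in $z\in\HH$ and $\g\in G$. Taking first $\g=I$, and then an element that sends $p/q$ to $\infty$, gives
\begin{equation}\label{fb}
f(x+iy)\ll y^{-k/2}e^{-\eta y},\qquad f(p/q+iy)\ll y^{-k/2}e^{-\eta/(q^2y)} .
\end{equation}
Use the first bound for $y\gqs q^{-2}$ and the second for $y<q^{-2}$. It follows that
\begin{equation}\label{Lb}
\int_0^\infty|f(p/q+iy)|\,y^{t-1}\,dy\ll q^{\max(0,k-2t)}\log(2q).
\end{equation}
If $f$ is algebraic, then \eqref{prim} and Lemma \ref{exp} show that
\begin{equation}\label{eich}
\int_z^{i\infty}f(\tau)\,\tau^a\,d\tau\ \in\ \cR\qquad(0\lqs a\lqs k-2).
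\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $1\lqs l\lqs r$ and $\g\in G$ put
$$
\phi_l(\g):=i^{-t_l}\int_{\g\infty}^{i\infty}f_l(\tau)\,(c_\g\tau-a_\g)^{t_l-1}\,d\tau .
$$
Expanding the power and applying Corollary \ref{cusp} to \eqref{eich} shows that $\phi_l\in\cD$. When $c_\g\neq0$ we have
$$
\phi_l(\g)=c_\g^{\,t_l-1}L^*(f_l,t_l;a_\g/c_\g).
$$
The function $\g\mapsto1_{\mathfrak C}(\g\infty)$ is left $\G$-invariant, so it too is in $\cD$. Let $\psi$ be its product with the $\phi_l$ for $l\lqs r'$ and the $\overline{\phi_l}$ for $l>r'$. Set
$$
\phi(\g):=\sum_{u\bmod h}\psi(T^u\g),\qquad m:=\sum_{l=1}^r(t_l-1).
$$
Then $\phi\in\cD$ is left and right $B$-invariant, and $\phi(-\g)=(-1)^m\phi(\g)$. By \eqref{Lb}, we have $\phi(\g)\ll|\g|^\mu$ with
$$
\mu=m+\frac12+\sum_{l=1}^r\max(0,k_l-2t_l).
$$
Take $\kappa=m+s$. Our hypotheses on $s$ give $\kappa>\mu+2$ and $\kappa\equiv m\bmod2$. The double cosets $B\g B$ with $c_\g>0$ correspond bijectively to the fractions $a_\g/c_\g\in\Q/\Z$. Therefore $Z_\phi=Z(s)$, and Corollary \ref{dir} applies. The absolute convergence of $Z(s)$ follows from \eqref{Lb}.
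\end{proof}

\begin{proof}[Proof of Theorem \ref{gold}]
The function $J$ in \eqref{nc} belongs to $\cR$, by induction on $r$ using \eqref{prim} and Lemma \ref{exp}. It has period $h$. Integrating vertically and using \eqref{Lb} shows that $J(p/q)$ exists and is $O(\log^r(2q))$. By Corollary \ref{cusp}, the function $C$, now defined on all of $G$, is in $\cD$. Hence
$$
\phi(\g):=\sum_{u\bmod h}1_\G(T^u\g)\,C(T^u\g)
$$
satisfies the hypotheses of Theorem \ref{core} with $\mu=1$ and $\kappa=2s$. The series in the statement is $y^sE^\phi_{s,s}(z)$.
\end{proof}

\subsection{Real twists}
The integral in Theorem \ref{moments} corresponds to the boundary point $s=2$ of Theorem \ref{main}, where the Eisenstein series of \S\ref{eis} need not converge. We regain convergence by extending $\Lambda$ to $\HH$ and differentiating.

\begin{proof}[Proof of Theorem \ref{moments}]
We may assume that $r\gqs1$. The inequalities $k_l/2<t_l\lqs k_l-1$ force $t_l\gqs2$, so $m:=\sum(t_l-1)\gqs1$. Define
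$$
A_l(z):=\begin{cases}
\displaystyle i^{-t_l}\int_z^{i\infty}f_l(\tau)(\tau-z)^{t_l-1}\,d\tau&\text{if }l\lqs r',\\[4mm]
\displaystyle\overline{\,i^{-t_l}\int_z^{i\infty}f_l(\tau)(\tau-\overline z)^{t_l-1}\,d\tau\,}&\text{if }l>r'.
\end{cases}
$$
By \eqref{eich}, $A_l$ is a polynomial in $z$ of degree at most $t_l-1$ with coefficients in $\cR$ or $\overline\cR$. Hence $A_l\in\cS_{1-t_l,0}$. By \eqref{fb},
$$
A_l(z)\ll\int_y^\infty u^{t_l-1-k_l/2}e^{-\eta u}\,du .
$$
So $A_l$ is bounded and decays as $y\to\infty$. By dominated convergence it tends to the $l$-th factor of \eqref{Lam} as $y\to0$. Also $\partial_{\overline z}A_l=0$ for $l\lqs r'$, while for $l>r'$ we have
$$
|\partial_{\overline z}A_l(z)|=|f_l(z)|\,(2y)^{t_l-1}\ll y^{-1/2}e^{-\eta y/2},
$$
because $t_l-1-k_l/2\gqs-1/2$.

Put
$$
A(z):=\sum_{u\bmod h}\ \prod_{l=1}^rA_l(z+u),\qquad\Psi:=\partial_{\overline z}A .
$$
Both functions have period $1$. We have $A\in\cS_{-m,0}$, and therefore $\Psi\in\cS_{-m,2}$ by \eqref{dl}. Moreover $\Psi(z)\ll y^{-1/2}e^{-\eta y/2}$. Stokes' theorem, followed by folding the strip onto $\mathfrak F$, gives
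$$
\int_0^h\Lambda(x)\,dx=2i\int_0^\infty\!\!\int_0^1\Psi\,dx\,dy=2i\int_{\mathfrak F}P\,dx\,dy,
\qquad P:=\sum_{\g\in G_\infty\backslash G}\Psi|_{2,2}\g,
$$
and all these integrals converge absolutely.

Since $\Psi(\g z)\ll\Im(\g z)^{-1/2}\ll_z|\g|$, we may apply Proposition \ref{poin}(ii) to the group $G$ with
$$
(\alpha,\beta)=(-m,2),\qquad(a,b)=(2,2),\qquad\mu=1 .
$$
It gives $P\in\cS_{2,2}$, and Lemma \ref{area} completes the proof.
\end{proof}

\section{Double Eisenstein series for subgroups of finite index}

Let $-I\in\G$. For even $k\gqs4$ and $1\lqs t\lqs k-1$, put
\begin{equation}\label{H}
H_{k,t}(z):=\sum_{\substack{\g\in\G_\infty\backslash\G/\G_\infty\\ c_\g\neq0}}c_\g^{-k}
\sum_{u\in\Z}\Bigl(z+\frac{d_\g}{c_\g}+uh\Bigr)^{-t},
\end{equation}
where the inner sum is taken symmetrically when $t=1$. There are at most $hc$ double cosets with $|c_\g|=c$. So \eqref{H} converges to a function of period $h$, and
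\begin{equation}\label{Hb}
H_{k,t}(z)\ll1+y^{-t}.
\end{equation}

\begin{lemma}\label{Hl}
We have $H_{k,t}\in\cR_{t-k}$.
\end{lemma}
\begin{proof}
The Eisenstein series $E_k=\sum_{\G_\infty\backslash\G}j(\g,z)^{-k}$ is in $\cR_k$, by Proposition \ref{poin}(iii) with $\Psi=1$. As $y\to\infty$, the function $H_{k,t}$ tends exponentially fast to a constant $e_t$. This is zero for $t\gqs2$. For $t=1$ it is $-(\pi i/h)\sum c_\g^{-k}$, which is in $\F$ by Theorem \ref{main} with $r=0$ and $\mathfrak C$ the $\G$-orbit of $\infty$.

The $(k-t)$-th derivative of $H_{k,t}$ is a rational multiple of $E_k-1$. Hence, for some rational number $C_{k,t}$,
$$
H_{k,t}(z)=e_t+C_{k,t}\int_z^{i\infty}\bigl(E_k(\tau)-1\bigr)(\tau-z)^{k-t-1}\,d\tau .
$$
For $0\lqs a\lqs k-2$, the function $F_a(z)=\int_i^zE_k(\tau)\tau^a\,d\tau$ is in $\cR$ by \eqref{prim}, and
$$
\int_z^{i\infty}\bigl(E_k(\tau)-1\bigr)\tau^a\,d\tau=\mathrm{ct}(F_a)-F_a(z)+\frac{z^{a+1}}{a+1}.
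$$
Thus $H_{k,t}$ is a polynomial in $z$ of degree at most $k-t$ with coefficients in $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
For (i), put $k=k_1+1-w$. This is even and greater than $k_1$. The identity $j(\g,z)=j(\g\delta^{-1},\delta z)\,j(\delta,z)$ gives
$$
\ei_{k_1,k_2}(z,w)=2\sum_{\delta\in\G_\infty\backslash\G}H_{k,k_1}(\delta z)\,j(\delta,z)^{-k_1-k_2}.
$$
Since $k_1\gqs3$, the same identity shows that
$$
|H_{k,k_1}(\delta z)|\lqs|j(\delta,z)|^{k_1}\sum_{\g\in\G_\infty\backslash\G}|j(\g,z)|^{-k_1}\ll_z|\delta|^{k_1}.
$$
As $k_2\gqs3$, Lemma \ref{Hl} and Proposition \ref{poin}(iii), with $\mu=k_1$, give $\ei_{k_1,k_2}(\cdot,w)\in\cR_{k_1+k_2}\subset\cR$. Its Fourier coefficients are in $\F$ by Lemma \ref{exp}.

For (ii), we may assume by symmetry that $s'\gqs s+2$. Put $k=2s+w$. Partial fractions in the real variable $u$ give
$$
\frac{y^s}{|z+u|^{2s}}=2\,\Re\sum_{t=1}^s\frac{\beta_t\,y^{t-s}}{(z+u)^t}
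$$
with constants $\beta_t\in\Q(i)$. Summing first over $\g\delta^{-1}$, we obtain
$$
\cE(z,w;s,s')=2\,\Re\sum_{t=1}^s\beta_t\,y^{s'-s+t}
\sum_{\delta\in\G_\infty\backslash\G}\frac{H_{k,t}(\delta z)}{|j(\delta,z)|^{2(s'-s+t)}} .
$$
By \eqref{Hb} we have $H_{k,t}(\delta z)\ll_z|\delta|^{2t}$, and $2(s'-s+t)>2t+2$. So Proposition \ref{poin}(i) applies to each inner sum, with $\mu=2t$ and $a=b=s'-s+t$. Since $\F$ is stable under conjugation, and $y\in\F$ at algebraic points, the result follows.
\end{proof}

We close with two questions that the method leaves open. The descent in \S\ref{eis} takes place over a field, so it does not identify the denominators that are needed, or decide when the values lie in $\mathscr P[1/\pi]$. Also, the parity condition in Corollary \ref{dir} is essential to our proof. It would be interesting to know whether Theorem \ref{main} remains true at odd $s$, as it does in the case \eqref{one}.

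\end{document}
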